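\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\St}{\mathsf{St}}
\newcommand{\Agt}{\mathsf{Agt}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Tab}{\mathsf{Tab}}
\newcommand{\pay}{\mathsf{Payoff}}
\newcommand{\reg}{\mathsf{Regret}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Runner}{\textsf{Runner}}
\newcommand{\Clerk}{\textsf{Clerk}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Aut}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\bar\sigma}

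\title{The inapproximability of rational synthesis\\ for games with randomisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study non-cooperative rational synthesis when strategies or transitions
may be random. Exact equilibrium problems are known to be undecidable in
this setting, but the known reductions do not survive a fixed positive
tolerance. We prove that tolerance does not help. For every $\eta>0$ there
is a constant $\eps>0$ such that no algorithm can tell the games where the
controller secures $1-\eta$ in all subgame-perfect $\eps$-equilibria from
the games where each of its strategies admits an exact subgame-perfect
equilibrium paying at most $\eta$. The same holds for Nash equilibria, when
the tolerance is measured at every history that can occur. The games have
ten agents who observe all states and actions. They can be taken
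deterministic and concurrent with reachability objectives, or deterministic
and turn-based with terminal rewards. With chance moves, the result for
subgame-perfect equilibria extends to pure strategies. On the positive
side, the approximate problem is decidable for stopping games.
\end{abstract}

\section{Introduction}

Reactive synthesis asks for a controller that meets its specification
whatever the environment does. This demand is often too strong, because the
environment consists of agents that pursue goals of their own.
\emph{Rational synthesis}~\cite{FKL10} only considers the behaviours of
these agents that form an equilibrium. In the Non Cooperative Rational
Synthesis Problem (NCRSP)~\cite{KPV16}, the controller commits to a
strategy, and the specification must hold in every equilibrium that the
agents may then adopt.

Algorithms are available for pure strategies on deterministic arenas. Nash
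equilibria are treated in~\cite{CFGR16} for turn-based games, and by
Condurache, Oualhadj and Troquard~\cite{COT18} for concurrent games.
Subgame-perfect equilibria, which exclude non-credible threats, are treated
in~\cite{BRRV24}, where the problem is solved in \textsc{2ExpTime} for
turn-based parity games.

Purity is a serious restriction in concurrent games. Even matching pennies
has no pure equilibrium, and the conclusion of~\cite{COT18} points out that
a controller may succeed just by leaving the agents without any. The usual
remedy is to let the agents randomise. Unfortunately, the existence of an
equilibrium with constrained payoffs is then
undecidable~\cite{UW11a,UW11b,BMS14}. These proofs store counters in
exponentially small probabilities and rely on exact comparisons between
payoffs. They say nothing about agents that ignore gains below a fixed
$\eps>0$. Accordingly, recent work has turned to approximation, with
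algorithms for stationary strategies~\cite{ABCT25} and for stopping
games~\cite{BHT26}. The NCRSP itself has been studied for restricted
classes of randomised strategies~\cite{KTS24}. One could hope that the
unrestricted problem becomes solvable once a small error is allowed, both
in the incentives and in the payoff of the controller.

In this paper we show that it does not. We construct games in which one of
two extreme situations occurs, and it is undecidable which. Either the
controller wins with probability close to $1$ in \emph{all} approximate
equilibria, or each of its strategies admits an \emph{exact}
subgame-perfect equilibrium in which it wins with probability close to $0$.
The tolerance $\eps$ does not depend on the game, and equilibria always
exist. The result applies to every notion of rationality between exact
subgame perfection and $\eps$-optimality at the histories of positive
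probability. This range contains Nash equilibria and subgame-perfect
$\eps$-equilibria. We know of no earlier undecidability result for
equilibria that survives a fixed tolerance in finite games where all states
and actions are observed.

The proof rests on one observation. The controller sees what the agents do,
but it does not see what they \emph{would} do if the play took another
turn. Their plans can therefore serve as a hidden state. We design
incentives that force this hidden state to follow a probabilistic automaton
on a word chosen by the controller. The main difficulty is that every
incentive constraint has slack $\eps$, while the word can be arbitrarily
long. We overcome it with a gadget that corrects the hidden state at every
step, so that errors do not accumulate.

Several ingredients come from earlier work. Agents whose outside options
pin down an expected payoff, arranged in two alternating teams, are used by
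Ummels and Wojtczak~\cite{UW11a}. Simulating a chance move by the sum of
two choices that are hidden from each other is a classical
device~\cite{AM95,CDGH15}. The undecidability of approximating
probabilistic automata is due to Condon and Lipton~\cite{CL89}, building on
Freivalds~\cite{Fre81}; see also~\cite{MHC03}. Finally, \cite{BRRV24} uses
imperfect information as a tool for solving the pure problem.

In Section~\ref{sec:constr} we turn a probabilistic automaton into a game.
In Section~\ref{sec:main} we prove that the controller can secure the value
of the automaton, and no more. Section~\ref{sec:comp} derives the
undecidability results and gives an algorithm for stopping games.

\section{Preliminaries}

\subsection{Concurrent Game Structures}

\begin{definition}
A \emph{game structure} is a tuple
$(\St,s_0,\Agt,(\Act_i)_{i\in\Agt},\Tab)$. Here $\St$ is a finite set of
states, some of which are \emph{terminal}, $s_0$ is the initial state, and
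$\Agt=\{0,\dots,n\}$. At a non-terminal state $s$, Agent~$i$ has a finite
non-empty set $\Act_i(s)$ of actions. For each tuple $\bar a$ of such
actions, $\Tab(s,\bar a)$ is a rational probability distribution over
$\St$.
\end{definition}

The structure is \emph{deterministic} if each $\Tab(s,\bar a)$ is
concentrated on one state. It is \emph{turn-based} if at each state at most
one agent has several actions. As in~\cite{BBMU15}, the available actions
depend on the state. As in~\cite{COT18}, the actions played are observed: a
\emph{history} is a sequence $s_0\bar a_0s_1\cdots s_k$ that follows
transitions of positive probability. A \emph{play} is an infinite such
sequence, or a finite one that ends in a terminal state.

\begin{definition}[Strategy and strategy profile]
A \emph{strategy} $\sigma_i$ maps each history ending in a non-terminal
state $s$ to a distribution over $\Act_i(s)$. It is \emph{pure} if it never
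randomises. A \emph{profile} $\bs$ consists of one strategy for each agent.
\end{definition}

Agents randomise independently. A profile induces a probability measure on
the continuations of every history, including the histories that have
probability zero from $s_0$.

\subsection{Payoff and Solution Concepts}

In a \emph{game with terminal rewards}, each terminal state gives each
agent a rational reward in $[0,1]$, and infinite plays give $0$. When all
rewards are $0$ or $1$, the agents have \emph{reachability objectives}. If
terminal states are viewed as sinks, these are also B\"uchi, co-B\"uchi,
parity and Muller objectives.

We write $\pay_i(\bs\mid h)$ for the expected reward of Agent~$i$ when
$\bs$ is played after the history $h$, and we omit $h$ when $h=s_0$. We let
\[
\reg_i(\bs\mid h)=\sup_{\tau_i}\pay_i(\langle\bs_{-i},\tau_i\rangle\mid h)
-\pay_i(\bs\mid h).
\]
Agent~$0$ is the controller. Its strategy is fixed, so its regret plays no
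role.

\begin{definition}[$0$-fixed equilibria]
Let $\eps\ge0$. A profile $\bs$ is
\begin{itemize}
\item a \emph{subgame-perfect $\eps$-equilibrium} ($\eps$-SPE) if
$\reg_i(\bs\mid h)\le\eps$ for all $i\ne0$ and all histories $h$;
\item a \emph{contemporaneous $\eps$-Nash equilibrium} ($\eps$-CNE) if this
inequality holds for all $i\neq 0$ and all histories $h$ of positive
probability under $\bs$.
\end{itemize}
\end{definition}

The term ``contemporaneous'' is from~\cite{MPS05}. For $\eps=0$ these are
the usual $0$-fixed subgame-perfect equilibria (SPE) and Nash equilibria
(NE). Every SPE is both an NE and an $\eps$-SPE, and each of the latter two
is an $\eps$-CNE. An equilibrium \emph{for} $\sigma_0$ is one in which
Agent~$0$ plays $\sigma_0$.

\subsection{Rational synthesis}

We fix one of the two notions above. The NCRSP and its approximate version
are as follows.

\begin{problem}\label{pb:exact}
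Given a game and a rational $\lambda$, is there a strategy $\sigma_0$ such
that every exact equilibrium $\bs$ for $\sigma_0$ has
$\pay_0(\bs)\ge\lambda$?
\end{problem}

\begin{problem}\label{pb:gap}
Given a game and rationals $\lambda$, $\eps\ge0$ and $\delta>0$,
distinguish the following cases.
\begin{itemize}
\item \emph{Positive:} for some $\sigma_0$, every
$(\eps+\delta)$-equilibrium $\bs$ for $\sigma_0$ has
$\pay_0(\bs)\ge\lambda+\delta$.
\item \emph{Negative:} for every $\sigma_0$, some $\eps$-equilibrium $\bs$
for $\sigma_0$ has $\pay_0(\bs)\le\lambda$.
\end{itemize}
Nothing is required on the other instances.
\end{problem}

The next example contains the idea of our error correction.

\begin{example}
Agent~$1$ names a number in $\{\frac12,1\}$. Agent~$2$, who is indifferent,
then grants it or denies it. Agent~$1$ receives the number if it is
granted, and $0$ otherwise. Each number is named and granted with
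probability $1$ in some SPE, since Agent~$2$ may plan to deny the other
one. Now suppose that both numbers are named with probability $\frac12$,
and that a denial occurs with probability $\rho$. Agent~$1$ receives at
most $\frac34$, and would receive at least $1-2\rho$ by naming $1$. So her
regret is at least $\frac14-2\rho$. When denials are rare, an approximate
equilibrium can name either number, but it cannot mix the two evenly.
\end{example}

\section{Reduction to Problem~\ref{pb:gap}}\label{sec:constr}

A \emph{probabilistic automaton} is a tuple
$\Aut=(Q,q_0,\Sigma,g,\Delta,F)$, where $g\ge1$ is an integer,
$\Delta:Q\times\Sigma\times\ZZ_g\to Q$ and $F\subseteq Q$. On reading $a$
in state $q$, it draws $e\in\ZZ_g$ uniformly and moves to $\Delta(q,a,e)$.
Every automaton with rational transition probabilities has this form. We
write $\Aut(w)$ for the probability of being in $F$ after reading $w$ from
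$q_0$. For a non-empty regular language $L$, we let
\[
\val(\Aut,L)=\sup_{w\in L}\Aut(w).
\]
We add two letters $\vdash$ and $\dashv$ with $\Delta(q,\vdash,e)=q_0$ and
$\Delta(q,\dashv,e)=q$.

\subsection{Construction of a ten-agent game}

Let $L$ be given by a complete deterministic finite automaton with initial
state $\ell_0$. We construct a deterministic turn-based game $\GG(\Aut,L)$.
Its states track the automaton for $L$. The state of $\Aut$ is kept only in
the plans of the agents.

A \emph{message} is a pair $m=(q,c)\in M=Q\times\ZZ_g$. We call $c$ its
\emph{key}. We fix a bijection $x:M\to\{1/|M|,2/|M|,\dots,1\}$ and let
\[
v(m)=\bigl(x(m),\,x(m)^2\bigr).
\]

The agents are Agent~$0$, two agents called \Runner{} and \Clerk{}, and
seven \emph{auditors}. Each auditor is identified with a linear form in a
vector $z=(\kappa,y_0,y_1)\in\mathbb R\times\mathbb R^2\times\mathbb R^2$.
For $\pi\in\{0,1\}$, the four auditors \emph{on duty at parity $\pi$} are,
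in this order,
\begin{equation}\label{eq:forms}
\kappa,\qquad y_{\pi,1},\qquad y_{\pi,2},\qquad
-\kappa-y_{\pi,1}-y_{\pi,2}.
\end{equation}
The first auditor is on duty at both parities. Note that the four forms sum
to zero.

\subsection{Transition function}

A play is a sequence of \emph{steps}. A step is described by a tuple
$(\pi,\ell,a,r)$, where $\pi$ is a parity, $\ell$ is a state of the
automaton for $L$, $a$ is a letter and $r\in\ZZ_g$. The initial step is
$(0,\ell_0,\vdash,0)$. A step is \emph{final} if $a={\dashv}$. It proceeds
as follows.

\begin{enumerate}
\item The auditors on duty at parity $\pi$ move in turn. Each one either
\emph{passes} or \emph{raises the alarm}. An alarm ends the play.
\item If all four pass, \Runner{} either \emph{continues} or \emph{exits}.
\item If he continues, Agent~$0$ chooses a letter $a'$ and a number
$r'\in\ZZ_g$. In a non-final step, $a'$ is in $\Sigma$, or is $\dashv$
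provided that $\ell$ is accepting. In a final step, $a'$ must be $\dashv$.
The next step is $(1-\pi,\ell',a',r')$, where $\ell'$ is the $a'$-successor
of $\ell$, or is $\ell$ if $a'={\dashv}$.
\item If he exits, \Clerk{} makes a \emph{declaration}. This is a pair of
messages $m^-=(q^-,c^-)$ and $m^+=(q^+,c^+)$ such that
\begin{equation}\label{eq:decl}
q^+=\Delta(q^-,a,c^-+r).
\end{equation}
\Runner{} then \emph{grants} or \emph{denies} the declaration. Lastly, if
the step is not final, \Clerk{} chooses a bit. The play then ends.
\end{enumerate}

The intended meaning is that $m^+$ is the message of the current step and
$m^-$ that of the previous step. A play contains at most one declaration,
and Agent~$0$ never moves after it.

\subsection{Rewards}

Agent~$0$ and \Runner{} always receive the same reward.

\paragraph{Alarms.} Suppose that the auditor $\varphi$ raises the alarm at
parity $\pi$. He receives his \emph{threshold}
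\[
\tfrac12+\tfrac1{50}\,\varphi(z^\pi),\qquad\text{where }
z^\pi=\bigl((-1)^\pi/3,\,0,\,0\bigr).
\]
Agent~$0$ and \Runner{} receive $1$. All other agents receive $0$.

\paragraph{Exits.} Suppose that $(m^-,m^+)$ is declared at parity $\pi$. In
a non-final step, Agent~$0$ and \Runner{} receive the bit chosen by
\Clerk{}. In a final step, they receive $1$ if $q^+\in F$, and $0$
otherwise. If the declaration is denied, all other agents receive $0$. If
it is granted, \Clerk{} receives $x(m^+)$ and each auditor $\varphi$
receives $\frac12+\frac1{50}\varphi(z)$, where
\begin{equation}\label{eq:z}
\kappa=(-1)^\pi,\qquad y_\pi=-v(m^+),\qquad y_{1-\pi}=2v(m^-).
\end{equation}
Since $|\varphi(z)|\le5$, these rewards of the auditors lie in $[0.4,0.6]$,
as do the thresholds.

A play is \emph{good} if it ends with a granted declaration, and \emph{bad}
otherwise. We view $z$ as a random variable, given by~\eqref{eq:z} on good
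plays and equal to $0$ on bad plays. The four auditors on duty at a given
parity receive a total of $2$ on a good play, and at most $1$ on a bad
play. Their thresholds sum to $2$.

A \emph{step history} is a history that ends at the beginning of a step. It
is determined by the past choices of Agent~$0$. For a step history $h$, we
write $h'$ for its extension in which the four auditors pass.

\section{Main Theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
For every probabilistic automaton $\Aut$ there is a constant $C$ such that
the following hold in $\GG(\Aut,L)$, for every non-empty regular language
$L$.
\begin{enumerate}
\item For every $w\in L$, Agent~$0$ has a finite-memory strategy such that,
for all $\eps>0$, every $\eps$-CNE $\bs$ for this strategy satisfies
$\pay_0(\bs)\ge\Aut(w)-C\sqrt\eps$.
\item For every strategy of Agent~$0$, some SPE $\bs$ for this strategy
satisfies $\pay_0(\bs)\le\val(\Aut,L)$.
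\end{enumerate}
\end{theorem}

The essential point is that $C$ depends neither on $L$ nor on the length
of~$w$.

\subsection{Correctness}\label{sec:correct}

We prove the first item. Let $\sigma_0$ play the letters of $w$ and then
$\dashv$ forever, drawing each number $r'$ uniformly. Let $\bs$ be an
$\eps$-CNE for $\sigma_0$, and put $\alpha=\sqrt\eps$. The constants hidden
in $O(\cdot)$ depend only on $\Aut$. We may assume that $\alpha$ is smaller
than any given such constant, since otherwise the claim is trivial for $C$
large enough.

Let $h$ be a step history. We write $\beta(h)$ for the probability that the
four auditors pass, and $p(h)$ for the probability that \Runner{} continues
at $h'$. The \emph{children} of $h$ are the $g$ step histories that can
come next under $\sigma_0$. We call $h$ \emph{quiet} if it has positive
probability and $\beta(h)\ge\alpha$.

\begin{lemma}\label{lem:audit}
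If $h$ is quiet and has parity $\pi$, then
\[
\Pr(\mathrm{bad}\mid h')\le4\alpha,\qquad
\EE[\kappa\mid h']=(-1)^\pi/3+O(\alpha),\qquad
\EE[y_\pi\mid h']=O(\alpha).
\]
\end{lemma}

\begin{proof}
For the $j$-th auditor on duty, let $\theta_j$ be his threshold, $\beta_j$
his probability of passing, and $U_j$ his expected reward from $h'$. An
alarm of a later auditor gives him $0$, so passing is worth at most $U_j$.
He could raise the alarm with probability $1$, hence
$\beta_j(\theta_j-U_j)\le\eps$. As $\beta_j\ge\beta(h)\ge\alpha$, we obtain
$U_j\ge\theta_j-\alpha$. Summing over $j$ gives
\[
2-4\alpha\le\sum_jU_j\le2-\Pr(\mathrm{bad}\mid h').
\]
This proves the first bound. It also gives
$U_j\le2-\sum_{k\ne j}U_k\le\theta_j+3\alpha$. Since bad plays have
probability $O(\alpha)$, every form $\varphi$ in~\eqref{eq:forms} satisfies
$\EE[\varphi(z)\mid h']=\varphi(z^\pi)+O(\alpha)$.
\end{proof}

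\begin{lemma}\label{lem:quiet}
If $h$ is quiet, then each child $k$ of $h$ is quiet and satisfies
$\beta(k)=1-O(\alpha)$. Moreover, $p(h)=\frac12+O(\alpha)$.
\end{lemma}

\begin{proof}
Write $p=p(h)$ and $K=(-1)^\pi\EE[\kappa\mid h']$. By
Lemma~\ref{lem:audit}, $K=\frac13+O(\alpha)$. A good play that exits in the
current step has $(-1)^\pi\kappa=1$, and every play has
$(-1)^\pi\kappa\ge-1$. Thus $K\ge(1-p)-p-O(\alpha)$, and so $p\ge\frac14$.

Each child $k$ is therefore reached from $h'$ with probability at least
$1/(4g)$. Alarms are bad, so $1-\beta(k)\le16g\alpha$, and $k$ is quiet. We
can now apply Lemma~\ref{lem:audit} to the children, whose parity is
$1-\pi$. It yields $K=(1-p)-p/3+O(\alpha)$, whence $p=\frac12+O(\alpha)$.
\end{proof}

The bound for the children is obtained afresh from their own incentive
constraints. So the estimates above do not degrade along a play. The next
lemma performs the error correction.

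\begin{lemma}\label{lem:pure}
If $h$ is quiet, there is a message $m(h)$ such that, given an exit at
$h'$, the declaration satisfies $m^+=m(h)$ with probability $1-O(\alpha)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:audit} and~\ref{lem:quiet}, the exit has positive
probability and, given the exit, the declaration is granted with
probability $1-O(\alpha)$. Let $\mu_d$ be the probability of the
declaration $d=(m^-,m^+)$. Let $R_d$ be the expected reward of \Clerk{}
after $d$, and let $x_d=x(m^+)$. The difference $|R_d-x_d|$ is at most the
probability that $d$ is not granted. Therefore
\[
\sum_d\mu_d\,|R_d-x_d|=O(\alpha).
\]
Let $R=\max_dR_d$. The regret of \Clerk{} is at most $\eps$, so
$\sum_d\mu_d(R-R_d)\le\eps$. It follows that
$\sum_d\mu_d\,|R-x_d|=O(\alpha)$. Let $m(h)$ be a message whose value under
$x$ is closest to $R$. Every other message has its value at distance at
least $1/(2|M|)$ from $R$. These messages have total probability
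$O(\alpha)$ by Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:link}
Let $h$ be quiet with $m(h)=(q,c)$, and let $k$ be the child of $h$ in
which Agent~$0$ has chosen $(a,r)$. Then the first component of $m(k)$ is
$\Delta(q,a,c+r)$.
\end{lemma}

\begin{proof}
Let $\pi$ be the parity of $h$. By Lemma~\ref{lem:quiet}, all children and
grandchildren of $h$ are quiet. For a child $k$, let $\EE_k$ denote
expectation given an exit at $k'$. We compute $\EE[y_\pi\mid h']$ by
distinguishing three cases, whose probabilities are given by
Lemma~\ref{lem:quiet} up to $O(\alpha)$.
\begin{itemize}
\item With probability $\frac12$, the play exits at $h'$. Then
$y_\pi=-v(m(h))$ with probability $1-O(\alpha)$, by
Lemmas~\ref{lem:audit} and~\ref{lem:pure}.
\item For each child $k$, with probability $\frac1{4g}$, the play exits at
$k'$. Then $y_\pi=2v(m^-)$ with probability $1-O(\alpha)$.
\item With probability $\frac14$, the play passes the audit at a
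grandchild. This step has parity $\pi$, so the conditional expectation of
$y_\pi$ is $O(\alpha)$ by Lemma~\ref{lem:audit}.
\end{itemize}
Since $\EE[y_\pi\mid h']=O(\alpha)$, we obtain
\[
\frac1g\sum_k\EE_k\bigl[v(m^-)\bigr]=v(m(h))+O(\alpha).
\]
The two coordinates of $v$ are $x$ and $x^2$. Hence
\[
\frac1g\sum_k\EE_k\Bigl[\bigl(x(m^-)-x(m(h))\bigr)^2\Bigr]=O(\alpha).
\]
Thus, for every child $k$, the declaration at $k$ has $m^-=m(h)$ with
probability $1-O(\alpha)$. It also has $m^+=m(k)$ with probability
$1-O(\alpha)$. Some declaration has both properties, and it
satisfies~\eqref{eq:decl}.
\end{proof}

The conclusion of Lemma~\ref{lem:link} is exact. It can therefore be
iterated any number of times.

\begin{proposition}
We have $\pay_0(\bs)\ge\Aut(w)-O(\alpha)$.
\end{proposition}

\begin{proof}
If the initial history is not quiet, an alarm is raised in the first step
with probability at least $1-\alpha$, and Agent~$0$ then receives $1$.

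Otherwise, all step histories consistent with $\sigma_0$ are quiet. Write
$m(h)=(q(h),c(h))$. In the initial step, \eqref{eq:decl} forces $q(h)=q_0$.
Descend from the initial history by choosing a uniformly random child each
time. The key $c(h)$ is determined before the next number $r$ is drawn, so
$c(h)+r$ is uniform given the past. By Lemma~\ref{lem:link}, the states
$q(h)$ form a random run of $\Aut$ on $w$. In particular, $q(h)\in F$ holds
at the first final step with probability $\Aut(w)$.

Let \Runner{} deviate by continuing until the first final step and exiting
there. Let $W(h)$ be his resulting expected reward from the step history
$h$. An alarm gives him the largest possible reward. So at a non-final
step, $W(h)$ is at least the average of $W$ over the children of $h$. At
the first final step, Lemma~\ref{lem:pure} gives $W(h)\ge1-O(\alpha)$
whenever $q(h)\in F$. The deviation therefore yields at least
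$\Aut(w)-O(\alpha)$. The regret of \Runner{} at the initial history is at
most $\eps$, and Agent~$0$ has the same payoff as \Runner{}.
\end{proof}

\subsection{Completeness}\label{sec:complete}

We prove the second item. Let $\sigma_0$ be any strategy of Agent~$0$.
Consider the experiment in which the auditors always pass and \Runner{}
always continues. Then $\sigma_0$ produces a random sequence
$(a_1,r_1),(a_2,r_2),\dots$ For a sequence of keys
$\bar c=c_0c_1\cdots\in\ZZ_g^\omega$, define
\[
q_{t+1}=\Delta(q_t,a_{t+1},c_t+r_{t+1}),
\]
starting from the initial state $q_0$ of $\Aut$. Let $E_{\bar c}$ be the
event that $a_t={\dashv}$ and $q_t\in F$ for some $t$.

\begin{lemma}\label{lem:keys}
There is a sequence $\bar c$ with $\Pr(E_{\bar c})\le\val(\Aut,L)$.
\end{lemma}

\begin{proof}
Draw the keys uniformly, independently of each other and of the experiment.
Given the outcome of the experiment, the numbers $c_t+r_{t+1}$ are
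independent and uniform. If $\dashv$ never occurs, the event fails.
Otherwise the letters before the first $\dashv$ form a word $w\in L$, and
the event has conditional probability $\Aut(w)$. So the average of
$\Pr(E_{\bar c})$ over $\bar c$ is at most $\val(\Aut,L)$.
\end{proof}

Fix such a sequence $\bar c$. For a step history $h$ with $t$ completed
steps, let $m(h)=(q_t,c_t)$. Let $b(h)$ be the probability of $E_{\bar c}$
when the experiment is resumed from $h$. Then $b$ is a martingale in this
experiment, and at a final step $b(h)$ is the indicator of $q_t\in F$.

We extend $\sigma_0$ to a profile $\bs$ by prescribing the following moves
in the step that begins at $h$.
\begin{itemize}
\item The auditors pass, and \Runner{} exits with probability $\frac12$.
\item \Clerk{} declares $(m^-,m(h))$, where $m^-$ is the message of the
previous step. In the initial step, $m^-$ is a fixed arbitrary message.
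\item \Runner{} grants this declaration and denies all others.
\item In a non-final step, \Clerk{} chooses the bit $1$ with probability
$b(h)$, whatever has been declared, granted or denied.
\end{itemize}

\begin{proposition}
The profile $\bs$ is an SPE, and $\pay_0(\bs)\le\val(\Aut,L)$.
\end{proposition}

\begin{proof}
\emph{Auditors.} Let $h$ be a step history of parity $\pi$. From $h'$, the
play is good with probability $1$, and it exits $j$ steps later with
probability $2^{-j-1}$, for $j\ge0$. Hence
\[
\EE[\kappa\mid h']=\sum_{j\ge0}2^{-j-1}(-1)^{\pi+j}=(-1)^\pi/3.
\]
To compute $\EE[y_\pi\mid h']$, group the steps in consecutive pairs. Given
that a pair is reached and that its first step has message $m$, the exits
in this pair contribute $-\frac12v(m)+\frac14\cdot2v(m)=0$, whatever
Agent~$0$ does. So $\EE[y_\pi\mid h']=0$. Consequently, whenever an auditor
has to move, his expected reward under $\bs$ equals his threshold. A
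deviation only replaces this expected reward by the threshold at some
stopping time, and gains nothing.

\emph{\Clerk{}.} The prescribed declaration gives her a positive reward,
and every other one gives her $0$. Her reward does not depend on the bit.

\emph{\Runner{}.} His expected reward is the same whether he grants or
denies. An exit at $h'$ gives him $b(h)$ in expectation. Since $b$ is a
non-negative martingale and infinite plays give $0$, no strategy gives him
more than $b(h)$ from $h$. Since $b$ is bounded, every strategy that exits
with probability $1$ gives him exactly $b(h)$. The prescribed strategy is
one of these. The same argument applies from the intermediate histories of
a step.

Thus $\bs$ is an SPE. The payoff of Agent~$0$ equals that of \Runner{},
which is $\Pr(E_{\bar c})$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Computational Complexity}\label{sec:comp}

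The constant in Theorem~\ref{thm:main} depends on the automaton. To obtain
a tolerance that is independent of the instance, we need a version of the
Condon--Lipton theorem in which the automaton is fixed and only the regular
language varies. Appendix~\ref{app:pfa} proves it by their method.

\begin{lemma}\label{lem:pfa}
For every $\eta>0$ there is a probabilistic automaton $\Aut$ with the
following property. From a two-counter machine one can compute a non-empty
regular language $L$ such that $\Aut(w)\ge1-\eta$ for some $w\in L$ if the
machine halts, and $\val(\Aut,L)\le\eta$ if it does not.
\end{lemma}

\begin{theorem}\label{thm:undec}
For every $\eta\in(0,\frac12)$ there is $\eps>0$ such that no algorithm
distinguishes the following two kinds of games with ten agents.
\begin{enumerate}
\item[(a)] Agent~$0$ has a finite-memory strategy for which every
$\eps$-CNE pays it at least $1-\eta$.
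\item[(b)] For every strategy of Agent~$0$, some SPE pays it at most
$\eta$.
\end{enumerate}
This holds for deterministic turn-based games with terminal rewards, and
for deterministic concurrent games with reachability objectives. In both
cases it holds even if every strategy of Agent~$0$ is promised to admit an
SPE.
\end{theorem}

\begin{proof}
Take the automaton $\Aut$ of Lemma~\ref{lem:pfa} for $\eta/2$, and choose
$\eps$ with $C\sqrt\eps\le\eta/2$. By Theorem~\ref{thm:main}, the game
$\GG(\Aut,L)$ satisfies (a) if the machine halts and (b) otherwise, and
every strategy of Agent~$0$ admits an SPE. The halting problem for
two-counter machines is undecidable~\cite{Min67}. This settles the
turn-based case.

For reachability objectives, let $N$ be a common denominator of the
rewards. Replace each terminal state by a concurrent state in which
Agent~$0$, \Runner{} and \Clerk{} each choose an element of $\ZZ_N$. Let
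$u\in\{0,\dots,N-1\}$ be the sum modulo $N$. The play moves to a terminal
state where Agent~$i$ wins if and only if $u/N$ is smaller than its former
reward. If $u$ is uniform, the expected rewards are unchanged.

In case (a), let Agent~$0$ choose uniformly at these states. Then $u$ is
uniform whatever the others do, so every $\eps$-CNE restricts to an
$\eps$-CNE of the former game with the same payoffs. Conversely, given any
strategy of Agent~$0$, extend the SPE of Section~\ref{sec:complete} by
letting both \Runner{} and \Clerk{} choose uniformly. Then $u$ is uniform
under every unilateral deviation. The extended profile is an SPE with the
same payoffs.
\end{proof}

Taking $\eta=\frac13$, we see that Problem~\ref{pb:gap} is undecidable for
both notions of equilibrium, already with $\lambda=\frac13$, $\eps=0$ and a
fixed $\delta>0$. So is Problem~\ref{pb:exact}. More generally, take any
solution concept that contains the SPEs and is contained in the
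$\eps$-CNEs, for the $\eps$ of Theorem~\ref{thm:undec}. Then the best
payoff that the controller can secure cannot be computed within any error
smaller than $\frac12-\eta$. The same statements hold for B\"uchi,
co-B\"uchi, parity and Muller objectives.

Theorem~\ref{thm:undec} uses randomised strategies on deterministic arenas.
For subgame-perfect equilibria, randomness in the arena has the same effect
on pure strategies. The proof is a variant of the construction and is given
in Appendix~\ref{app:pure}.

\begin{theorem}\label{thm:pure}
There is $\eps_0>0$ such that, for every $\eps\in(0,\eps_0]$, no algorithm
distinguishes the following two kinds of turn-based games with chance
moves, ten agents and reachability objectives.
\begin{enumerate}
\item[(a)] Agent~$0$ has a pure finite-memory strategy for which every
$\eps$-SPE pays it at least $1-\sqrt\eps$.
\item[(b)] For every strategy of Agent~$0$, some SPE in which all other
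agents play pure strategies pays it $0$.
\end{enumerate}
This holds even if every strategy of Agent~$0$ is promised to admit an SPE
in which all other agents play pure strategies.
\end{theorem}

In both constructions, \Runner{} is able to prolong the play indefinitely.
Some feature of this kind is necessary. A game is \emph{stopping} if from
every state and under every profile, the play ends with probability $1$.

\begin{theorem}\label{thm:stop}
Problem~\ref{pb:gap} is decidable for stopping games, for both notions of
equilibrium.
\end{theorem}

\begin{proof}
In a stopping game, every non-empty set of non-terminal states contains a
state from which every tuple of actions leaves the set with positive
probability. Hence the play ends within $|\St|$ moves with probability at
least $\rho^{|\St|}$, where $\rho$ is the least positive transition
probability. We can thus compute $N$ such that, from any history and under
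any profile, the play lasts $N$ more moves with probability at most
$\delta/16$. Let $\pay^N$ and $\reg^N$ be the payoff and the regret when
the play is cut $N$ moves after the current history, with reward $0$.

Choose a finite set of rational distributions over actions such that every
distribution has a \emph{rounding} in the set. A rounding must have the
same support, and lie within total variation distance
$\delta/(16N|\Agt|)$. Call a strategy \emph{discrete} if it only uses
distributions from this set. Suppose that $\bs'$ is obtained from $\bs$ by
rounding some strategies at all histories. Then both profiles have the same
histories of positive probability. By coupling, for all $i$ and $h$,
\[
|\pay_i(\bs\mid h)-\pay^N_i(\bs'\mid h)|\le\delta/8,\qquad
|\reg_i(\bs\mid h)-\reg^N_i(\bs'\mid h)|\le\delta/4.
\]

Consider the following statement. There is a discrete $\sigma_0$ such that
every discrete profile extending it has $\pay^N_0>\lambda+\delta/2$,
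provided that $\reg^N_i\le\eps+\delta/2$ for all $i\ne0$ at all relevant
histories. The relevant histories are all histories for SPEs, and those of
positive probability for CNEs.

On a positive instance the statement is true: round the strategy of
Agent~$0$. On a negative instance it is false: for each discrete
$\sigma_0$, round the other strategies of an $\eps$-equilibrium that pays
at most $\lambda$. Discrete strategies are finite labellings of the regular
tree of histories. The quantities $\pay^N$ and $\reg^N$ at a node depend
only on the labels within distance $N$ below it. So the statement is
expressible in monadic second-order logic over this tree, and it is
decidable by Rabin's theorem~\cite{Rab69}.
\end{proof}

\section{Conclusions}

Non-cooperative rational synthesis under subgame perfection is decidable
for pure strategies in deterministic turn-based parity games~\cite{BRRV24}.
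We have shown that it cannot even be approximated once the agents may
randomise in games with terminal rewards or concurrent moves, or once the
arena has chance moves. The obstacle is not the precision of the
equilibrium conditions, nor the possible absence of equilibria. It is the
information that the agents can hide in their plans.

Our results leave one natural notion untouched. If a fixed tolerance $\eps$
is imposed on the regret at the initial history only, the agents may behave
arbitrarily after unlikely histories, and Lemma~\ref{lem:audit} fails
there. We do not know whether the NCRSP can be approximated for that
notion. Our error correction also fails if the agents have access to a
public random signal at every move. Other open cases are safety objectives,
fewer agents, and deterministic turn-based games with Boolean objectives.

\appendix

\section{Probabilistic Automata}\label{app:pfa}

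We prove Lemma~\ref{lem:pfa}, following the method of~\cite{Fre81,CL89}.

\paragraph{The alphabet.} There are four \emph{channels}
$j\in\{1,2\}\times\ZZ_2$. Each has three letters $+_j$, $-_j$ and $\#_j$.
There are two more letters $\triangleright$ and $\triangleleft$. A
\emph{round} is a word $\triangleright\,u\,\triangleleft$, where $u$
consists of channel letters and the last letter of each channel that occurs
in $u$ is $\#_j$. The letters $\#_j$ cut the letters of channel $j$ into
\emph{segments}. The round is \emph{balanced} if every segment contains as
many letters $+_j$ as letters $-_j$.

\paragraph{The language.} We may assume that the machine starts with both
counters at zero, and that it empties them before halting. We encode a run
as a round. Suppose that the $t$-th instruction changes counter $i$ from
$n$ to $n'$. For each $i\in\{1,2\}$ we write a block made of $n$ letters
$-_{(i,t-1)}$ and $n'$ letters $+_{(i,t)}$, followed by $\#_{(i,t-1)}$. The
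index $t$ is taken modulo~$2$, and the two kinds of letters alternate as
long as both remain.

A finite automaton can guess the instructions and check the control flow.
It can also check the difference $n'-n$ in each block, the zero tests, and
that the last instruction halts with $n'=0$ for both counters. Let $R$ be
the regular set of rounds that pass these checks. A round in $R$ is
balanced exactly when each block starts from the value produced by the
previous block for the same counter, or from $0$ if there is none. So $R$
contains a balanced round if and only if the machine halts. We let $L=R^*$.

\paragraph{The automaton.} At the start of each round, $\Aut$ chooses
uniformly between two modes, \emph{even} and \emph{skew}. For each segment
it also chooses a sign uniformly; it only has to remember the current sign
of each channel. In the even mode, every letter $+_j$ or $-_j$ aborts the
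round with probability $\frac12$. In the skew mode, every letter of the
sign chosen for its segment aborts the round with probability $\frac34$,
and the other letters have no effect. If the round is not aborted, its mode
is recorded as a \emph{vote}.

Let the $s$-th segment of a round contain $n_s$ letters of one sign and
$n'_s$ of the other. The probabilities of an even vote and of a skew vote
are, respectively,
\[
\frac12\prod_s2^{-n_s-n'_s}\qquad\text{and}\qquad
\frac12\prod_s\frac{4^{-n_s}+4^{-n'_s}}2 .
\]
The ratio of the second to the first is
$\prod_s(2^{n_s-n'_s}+2^{n'_s-n_s})/2$. It equals $1$ if the round is
balanced, and is at least $\frac54$ otherwise. Given that a round produces
a vote, this vote is thus even with probability $\frac12$ in the first
case, and at most $\frac49$ in the second.

Choose $k$ with $\exp(-2k/36^2)\le\eta/2$. The automaton accepts if at
least $k$ votes are recorded and at least $17k/36$ of the first $k$ are
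even. It depends only on $\eta$. Given which rounds produce a vote, the
votes are independent. If the machine does not halt, no round in $R$ is
balanced, and Hoeffding's inequality gives $\Aut(w)\le\eta/2$ for all
$w\in L$. If it halts, repeat a balanced round often enough to obtain $k$
votes with probability at least $1-\eta/2$. By the same inequality, this
word is accepted with probability at least $1-\eta$. \qed

\section{Pure Strategies}\label{app:pure}

We prove Theorem~\ref{thm:pure}. Take $\Aut$ and $L$ from
Lemma~\ref{lem:pfa} with $\eta=\frac13$. We modify $\GG(\Aut,L)$ as
follows.
\begin{itemize}
\item A fair coin decides between continuing and exiting. Each number $r'$
is drawn uniformly by chance, after Agent~$0$ has chosen the letter.
\item The states carry an extra bit $\omega$, initially $0$.
In~\eqref{eq:z} we set $\kappa=(-1)^\omega$. The thresholds are computed
from the vector $((-1)^\omega,0,0)$ instead of $z^\pi$.
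\item \Clerk{} no longer chooses a bit. In a non-final step, \Runner{}
receives $\frac12$ if he grants or denies. He has a third option there,
\emph{restart}, which leads to the initial step with $\omega$ flipped.
\item Agent~$0$ receives $1$ after an alarm, and $0$ otherwise.
\end{itemize}
A last chance move turns the terminal rewards into probabilities of
reaching targets. An \emph{attempt} begins at the initial history or just
after a restart.

\paragraph{The machine halts.} Let $w\in L$ satisfy $\Aut(w)\ge\frac23$. In
every attempt, Agent~$0$ plays $w$ and then $\dashv$. Let $\bs$ be an
$\eps$-SPE for this strategy, and let $\alpha=\sqrt\eps$ be small enough.
We only consider histories consistent with the strategy of Agent~$0$. We
now call a step history $h$ quiet as soon as $\beta(h)\ge\alpha$.

Let $h$ be quiet. The proof of Lemma~\ref{lem:audit} applies unchanged, and
gives
\[
\Pr(\mathrm{bad}\mid h')\le4\alpha,\qquad
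\EE[\kappa\mid h']=(-1)^\omega+O(\alpha),\qquad
\EE[y_\pi\mid h']=O(\alpha).
\]
So from $h'$, with probability $1-O(\alpha)$, the play is good and ends
with the current value of $\omega$.

We claim that a restart occurs from $h'$ with probability $O(\alpha)$. Let
$k$ be the history just after the first restart. If $\beta(k)<\frac12$, an
alarm follows with probability at least $\frac12$. Otherwise $k$ is quiet,
and the play ends with the opposite value of $\omega$ with probability at
least $\frac12-O(\alpha)$. In both cases, an event of probability
$O(\alpha)$ from $h'$ has probability at least $\frac13$ from $k$. The
claim follows.

Each child of $h$ has probability $1/(2g)$ from $h'$. So it is quiet and
has $\beta=1-O(\alpha)$, which gives the conclusion of
Lemma~\ref{lem:quiet}. The proofs of Lemmas~\ref{lem:pure}
and~\ref{lem:link} now apply, with restarts absorbed in the error terms.

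Let $B$ be the infimum, over the histories $h$ that begin an attempt, of
the best payoff that \Runner{} can obtain from $h$ by deviating. If such an
$h$ is not quiet, he obtains at least $1-\alpha$. If it is quiet, let him
restart at every non-final exit and then play an almost optimal deviation.
The coins lead to a final step with probability $\gamma=2^{-|w|-1}$. Given
this event, the messages form a random run of $\Aut$ on $w$, as in
Section~\ref{sec:correct}. Alarms give him $1$ and can only help. Therefore
\[
B\ge\min\bigl\{1-\alpha,\ (1-\gamma)B+\gamma\,(\Aut(w)-O(\alpha))\bigr\}.
\]
It follows that $B\ge\frac23-O(\alpha)\ge0.6$.

Suppose that the initial history is quiet, and consider the history just
after an exit in the first step. From there \Runner{} restarts with
probability $O(\alpha)$, so his payoff is at most $\frac12+O(\alpha)$. By
restarting he could obtain at least $B$, up to an arbitrarily small error.
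His regret exceeds $\eps$, a contradiction. Hence an alarm is raised in the
first step with probability at least $1-\alpha$. This proves (a).

\paragraph{The machine does not halt.} Fix any strategy of Agent~$0$. For
each history that begins an attempt we choose a sequence of keys, and
define the messages of this attempt as in Section~\ref{sec:complete}. The
auditors pass and \Clerk{} declares the prescribed messages. \Runner{}
grants this declaration, denies all others, and never restarts. His payoff
from the beginning of the attempt is then
\[
\tfrac12+\EE\Bigl[\mathbf 1_{\text{a final step is reached}}\cdot
\bigl(\mathbf 1_{q\in F}-\tfrac12\bigr)\Bigr],
\]
where $q$ is the state in the message of the first final step. As in
Lemma~\ref{lem:keys}, the average of this quantity over uniformly random
keys is at most $\frac12$, because $\val(\Aut,L)\le\frac13$. We choose keys
for which it is at most $\frac12$.

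No single restart then increases the expected reward of \Runner{}. So his
continuation payoff under the profile is a non-negative supermartingale
under each of his deviations. Since infinite plays give $0$, he has no
profitable deviation. The auditors and \Clerk{} have none either, by the
arguments of Section~\ref{sec:complete}; here $\kappa=(-1)^\omega$ holds
almost surely. We have obtained an SPE in which all agents other than
Agent~$0$ play pure strategies and no alarm is raised. This proves (b).

\paragraph{Existence of equilibria.} Fix any machine and any strategy of
Agent~$0$. Let every auditor always raise the alarm. A restart then ends
the play at once, so we can choose pure moves after each exit by backward
induction. One of the first three auditors receives $0$ if he passes. The
fourth receives at most $\frac12\cdot0.6$ in expectation. All thresholds
are at least $0.4$, so this profile is an SPE. \qed

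\end{document}
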